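\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Rn{\mathbb R^n}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof that bump conditions are not necessary]
{An elementary proof that bump conditions are not necessary for the two-weighted maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B35}
\keywords{Bump condition, two-weighted inequality, Hardy--Littlewood maximal operator}

\begin{abstract}
Slav\'ikov\'a found weights $w$ and $v$ such that the Hardy--Littlewood maximal operator maps $L^p(v)$ into $L^p(w)$, although the bump condition of P\'erez and Rela fails for every Banach function space. We give a short elementary proof of her theorem, for the same weights, all $1<p<\infty$ and all dimensions. The boundedness is derived directly from the unweighted maximal theorem, without Sawyer's characterization. The failure of the bump condition follows from one application of H\"older's inequality and one of Fatou's lemma.
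\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{S:intro}

For a measurable function $f$ on $\Rn$, let
$$
Mf(x)=\sup_{Q\ni x}\frac{1}{|Q|}\int_Q |f|, \quad x\in\Rn,
$$
be its Hardy--Littlewood maximal function. The letter $Q$ is reserved for compact axis-parallel cubes, and $\ell(Q)$ is the sidelength of $Q$.

Fix $1<p<\infty$ and put $p'=\frac{p}{p-1}$. The classical maximal theorem states that
\begin{equation}\label{E:HL}
\|Mf\|_p\leq C_{n,p}\|f\|_p, \quad f\in L^p(\Rn);
\end{equation}
see~\cite[Chapter I, Theorem 1]{St2}. We are concerned with its two-weighted version
\begin{equation}\label{E:two}
\int_{\Rn} w(Mf)^p\leq C\int_{\Rn} vf^p \quad\text{for all measurable } f\geq 0,
\end{equation}
where $w$ and $v$ are weights, that is, nonnegative measurable functions. As is customary, we write $\sigma=v^{-\frac1{p-1}}$.

For $v=w$, Muckenhoupt~\cite{M} proved that~\eqref{E:two} is equivalent to the $A_p$-condition. For general weights, Sawyer~\cite{Sa} proved that it is enough to test~\eqref{E:two} on the functions $\sigma\chi_Q$. Sufficient conditions resembling $A_p$, known as bump conditions, were introduced by Neugebauer~\cite{N} and then weakened by P\'erez~\cite{P} and by P\'erez and Rela~\cite{PR}. Let us recall the weakest of them.

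Let $X$ be a Banach function space on $\Rn$ in the sense of~\cite{BS}. Its associate space $X'$ is normed by $\|g\|_{X'}=\sup\{\int_{\Rn}|fg| : \|f\|_X\leq 1\}$, and a function not belonging to a space is assigned infinite norm in it. All we shall need to know about these spaces is H\"older's inequality
\begin{equation}\label{E:holder}
\int_{\Rn}|fg|\leq \|f\|_X\|g\|_{X'}, \quad f\in X,\ g\in X',
\end{equation}
which is immediate from the definition of $X'$. Following~\cite{P}, set
$$
\|f\|_{X,Q}=\big\|(f\chi_Q)(\ell(Q)\,\cdot\,)\big\|_X,
\qquad
M_Xf(x)=\sup_{Q\ni x}\|f\|_{X,Q}.
$$
The condition of P\'erez and Rela asks for a space $X$ such that
\begin{equation}\label{E:bump}
\sup_Q\left(\frac1{|Q|}\int_Q w\right)\|\sigma^{\frac1{p'}}\|_{X,Q}^p<\infty
\end{equation}
and such that, with a constant $C>0$ independent of the cube $Q$,
\begin{equation}\label{E:PR}
\int_Q\big(M_{X'}(\sigma^{\frac1p}\chi_Q)\big)^p\leq C\int_Q\sigma<\infty.
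\end{equation}
Its sufficiency for~\eqref{E:two} was established in~\cite{PR} for Orlicz spaces. Slav\'ikov\'a~\cite{Sl} observed that the same argument covers all Banach function spaces, and showed that even in this generality the condition is not necessary. In her result~\cite[Theorem 1.2]{Sl}, and throughout this note, $|x|=\max_i|x_i|$ is the \emph{maximum} norm of $x\in\Rn$.

\begin{theorem}[Slav\'ikov\'a]\label{T:main}
Let $1<p<\infty$. For $x\in\Rn\setminus\{0\}$, put
$$
w(x)=\frac{|x|^{n(p-1)}}{(1+\log_+|x|)^p},
\qquad
\sigma(x)=\frac{1}{|x|^n\big(1+\log_+\frac1{|x|}\big)^{p'}},
$$
and let $v=\sigma^{1-p}$. Then~\eqref{E:two} holds, but no Banach function space $X$ satisfies both~\eqref{E:bump} and~\eqref{E:PR}.
\end{theorem}

The only earlier proof known to us is the one in~\cite{Sl}. There, inequality~\eqref{E:two} is deduced from Sawyer's theorem and a pointwise formula for $M\sigma$, whose verification is left to the reader. For the second assertion, the dilates of $\sigma^{1/p}$ are truncated to annuli, their $X'$-norms are estimated from below, and the estimates are integrated. The Fatou property of the norm then shows that $|y|^{-n/p}$ belongs to $X'$ near the origin, and duality leads to a contradiction.

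Our aim is to simplify both halves. In the first one we need neither Sawyer's theorem nor any estimate of $M\sigma$. We bound $w^{1/p}Mf$ pointwise by the unweighted maximal function of $v^{1/p}f$ and a radial term, which is handled by one integration by parts. In the second half we apply~\eqref{E:holder} at the outset. This removes the space $X$ from the problem, together with the truncations and the norm estimates, and leaves only the limit of an explicit integral. Apart from basic integration theory, the only theorem used is~\eqref{E:HL}.

The devices in the first half are classical. Splitting a function according to the size of $|y|/|x|$ is the method of Stein~\cite{St1} and of Soria and Weiss~\cite{SW} for power weights; for related two-weighted results on singular integrals with monotone weights, see~\cite{EK,G}. The integration by parts is taken from the usual proof of Hardy's inequality~\cite[Theorem 327]{HLP}. In the second half, the choice of cubes and the final divergent integral come from~\cite{Sl}.

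\begin{remark}
The proof gives a little more than is stated. If $\sigma^{1/p'}$ has a finite $X$-average over the unit cube centered at the origin, then~\eqref{E:PR} fails even pointwise: the essential infimum over $Q$ of $(M_{X'}(\sigma^{1/p}\chi_Q))^p/\sigma$ tends to infinity as $Q$ shrinks through cubes centered at the origin. Moreover, the triangle inequality, the monotonicity and the Fatou property of the norms play no role. Thus $\|\cdot\|_X$ and $\|\cdot\|_{X'}$ may be replaced by any two functionals with values in $[0,\infty]$ that satisfy~\eqref{E:holder} whenever both are finite.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $L(t)=1+\log_+t$, so that
$$
w(x)^{\frac1p}=\frac{|x|^{\frac n{p'}}}{L(|x|)},
\qquad
v(x)^{\frac1p}=\sigma(x)^{-\frac1{p'}}=|x|^{\frac n{p'}}L(1/|x|).
$$
We write $Q_a=\{|x|\leq a/2\}$ for the cube of sidelength $a$ centered at the origin. Functions of $t=|x|$ are integrated by the rule $dx=n2^nt^{n-1}\,dt$.

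\begin{proof}[Proof of Theorem~\ref{T:main}]
We start with~\eqref{E:two}. By monotone convergence, we may assume that $f\geq0$ is bounded and has compact support in $\Rn\setminus\{0\}$. Set
$$
g=v^{\frac1p}f,
\qquad
F(t)=\int_{|y|\leq t}f(y)\,dy,
\qquad
h(x)=\frac{F(|x|)}{|x|^{\frac np}L(|x|)}.
$$
Let $Q$ be a cube containing a point $x\neq0$. At the points $y\in Q$ with $|y|\geq|x|/2$ we have $w(x)^{1/p}f(y)\leq 2^ng(y)$. If $Q$ has any other points, then $|Q|\geq(|x|/2)^n$, and the integral of $f$ over these points is at most $F(|x|)$. Hence
\begin{equation}\label{E:split}
w^{\frac1p}Mf\leq 2^n(Mg+h) \quad\text{on } \Rn\setminus\{0\}.
\end{equation}
To estimate $h$, note that for $t>0$,
$$
U(t):=\int_t^\infty\frac{ds}{sL(s)^p}
=\log_+\frac1t+\frac{L(t)^{1-p}}{p-1}
\leq p'\,\frac{L(1/t)}{L(t)^{p-1}}.
$$
The function $F$ is bounded, Lipschitz and zero near $0$. Therefore $\|h\|_p<\infty$, and we can integrate by parts with no boundary terms:
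\begin{align*}
\frac{\|h\|_p^p}{n2^n}=-\int_0^\infty F^p\,dU
&=p\int_{\Rn}f(y)F(|y|)^{p-1}U(|y|)\,dy\\
&\leq pp'\int_{\Rn}gh^{p-1}\leq pp'\,\|g\|_p\|h\|_p^{p-1}.
\end{align*}
Thus $\|h\|_p\leq n2^npp'\|g\|_p$, and~\eqref{E:two} follows from~\eqref{E:split} and~\eqref{E:HL}.

\medskip
Now suppose that $X$ satisfies~\eqref{E:bump}. Taking $Q=Q_1$ there, we see that $\|\sigma^{1/p'}\chi_{Q_1}\|_X\leq A$ for some $A\in(0,\infty)$. If $0\neq x\in Q_a$, then $x\in Q_{2|x|}\subseteq Q_a$, and so~\eqref{E:holder} gives
\begin{equation}\label{E:lower}
M_{X'}(\sigma^{\frac1p}\chi_{Q_a})(x)
\geq\big\|\sigma(2|x|\,\cdot\,)^{\frac1p}\chi_{Q_1}\big\|_{X'}
\geq\frac{K(x)}{A}\,\sigma(x)^{\frac1p},
\end{equation}
where
$$
K(x)=\int_{Q_1}\sigma(y)^{\frac1{p'}}\left(\frac{\sigma(2|x|y)}{\sigma(x)}\right)^{\frac1p}dy.
$$
For every $c>0$ we have $L(ct)/L(t)\to1$ as $t\to\infty$. Hence, for fixed $y\neq0$, the quotient in parentheses tends to $(2|y|)^{-n}$ as $x\to0$. By Fatou's lemma,
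$$
\liminf_{x\to0}K(x)\geq 2^{-\frac np}\int_{Q_1}\frac{dy}{|y|^n\big(1+\log\frac1{|y|}\big)}=\infty.
$$
Given any $C>0$, it now follows from~\eqref{E:lower} that $(M_{X'}(\sigma^{1/p}\chi_{Q_a}))^p\geq 2C\sigma>0$ on $Q_a\setminus\{0\}$ when $a$ is small enough. This rules out~\eqref{E:PR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
C. Bennett and R. Sharpley, \textit{Interpolation of operators}, Pure and Applied Mathematics Vol.~129, Academic Press, Boston, 1988.

\bibitem{EK}
D. E. Edmunds and V. M. Kokilashvili, \textit{Two-weighted inequalities for singular integrals}, Canad. Math. Bull. \textbf{38} (1995), 295--303.

\bibitem{G}
E. G. Guseinov, \textit{Singular integrals in spaces of functions summable with a monotone weight}, Math. USSR-Sb. \textbf{60} (1988), no.~1, 29--46.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya, \textit{Inequalities}, 2nd ed., Cambridge University Press, Cambridge, 1952.

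\bibitem{M}
B. Muckenhoupt, \textit{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{N}
C. J. Neugebauer, \textit{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. \textbf{87} (1983), no.~4, 644--648.

\bibitem{P}
C. P\'erez, \textit{On sufficient conditions for the boundedness of the Hardy-Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. (3) \textbf{71} (1995), no.~1, 135--157.

\bibitem{PR}
C. P\'erez and E. Rela, \textit{A new quantitative two weight theorem for the Hardy-Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{143} (2015), no.~2, 641--655.

\bibitem{Sa}
E. T. Sawyer, \textit{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. \textbf{75} (1982), no.~1, 1--11.

\bibitem{Sl}
L. Slav\'ikov\'a, \textit{On the necessity of bump conditions for the two-weighted maximal inequality}, arXiv:1509.08958 (2015).

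\bibitem{SW}
F. Soria and G. Weiss, \textit{A remark on singular integrals and power weights}, Indiana Univ. Math. J. \textbf{43} (1994), 187--204.

\bibitem{St1}
E. M. Stein, \textit{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem{St2}
E. M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}
\end{document}
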